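\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{An Eberhard-like theorem for arbitrary neutral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVos, Georgakopoulos, Mohar and \v S\'amal showed that any prescribed faces can be completed to a cubic map on any closed surface by adding pentagons and heptagons. They asked what happens when other faces of total curvature zero are added instead. We determine, for every closed surface and every bound on the face sizes, all face vectors of cubic maps that have sufficiently many faces of size less than six. Euler's formula is the only restriction, except on the sphere and the projective plane, where there is a short explicit list of congruence obstructions. The maps can be given arbitrarily large face-width, and can be made polyhedral when triangles are rare. This settles the question in every case but the classical one in which only hexagons are added.
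\end{abstract}

\section{Introduction}

Suppose that a cubic graph is 2-cell embedded in a closed surface $S$, with $p_k$ faces of size $k$ for $3\le k\le r$ and no other faces. Euler's formula gives
\begin{equation}\label{euler}
\sum_k(6-k)p_k=6\chi(S).
\end{equation}
Following \cite{DGMS}, we call a sequence $p=(p_3,\dots,p_r)$ of non-negative integers \emph{plausible} for $S$ if it satisfies \eqref{euler}, \emph{realizable} if it comes from such a map, and \emph{neutral} if the sum in \eqref{euler} is zero. Given a plausible $p$ and a neutral $q$, is $p+nq$ realizable for some $n$? Eberhard \cite{Eb} showed that it is when $S$ is the sphere and $q=(0,0,0,1)$. See \cite{Gr} for a modern proof, \cite{JJ} for orientable surfaces, and \cite{Je83,Je86} for the possible numbers of hexagons. Our starting point is the following result.

\begin{theorem}[DeVos, Georgakopoulos, Mohar, \v S\'amal \cite{DGMS}]\label{old}
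Let $p$ be plausible for $S$ and let $w\ge1$. For infinitely many $n$, the sequence $p+n(0,0,1,0,1)$ is realized on $S$ by a 3-connected cubic map of face-width at least $w$.
\end{theorem}

The same authors asked whether, on a fixed surface, all but finitely many pairs $(p,q)$ have a realizable sum $p+nq$. The strongest result on this question that we know of is due to Manecke \cite{Man}. He considers orientable surfaces and sequences $q$ with exactly two non-zero entries $q_s,q_l$, where $s<6<l$ and $\gcd(q_s,q_l)=1$. By his theorem, every $p$ can be completed to a polyhedral map, for infinitely many $n$, exactly when $\gcd(s,l)=1$ and either $s>3$ or $l<11$. He also allows vertices of other degrees, which we do not.

In this paper we drop the restrictions on $q$ and $S$, and we find all the exceptions. Let $f$ be the number of faces prescribed by $p$, and let $m_s$ be the number of those whose size is not divisible by $s$. Let $n_1$ and $n_2$ count the faces of size $\pm1$ and $\pm2$ modulo $5$, and let $\{n_1,n_2\}$ be the unordered pair. We call $p$ \emph{obstructed} on the sphere if one of the following holds.
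\begin{itemize}
\item[(S3)] $m_3\le2$ and $f$ is odd.
\item[(S4)] $m_4=1$; or $m_4\le2$, no size is $2$ modulo $4$, and an odd number of faces have size $0$ or $\pm1$ modulo $8$.
\item[(S5)] $\{n_1,n_2\}$ is $\{1,0\}$ or $\{1,1\}$; or it is $\{3,0\}$ and $f$ is even; or it is one of $\{0,0\}$, $\{2,0\}$, $\{2,1\}$, $\{4,0\}$ and $f$ is odd.
\end{itemize}
We call $p$ obstructed on the projective plane if one of the following holds.
\begin{itemize}
\item[(P3)] $m_3=0$ and $f$ is even.
\item[(P5)] $\{n_1,n_2\}$ is $\{1,0\}$ or $\{1,1\}$, and $f$ is odd.
\end{itemize}
On the other surfaces no sequence is obstructed. We say \emph{$s$-obstructed} to refer to the conditions numbered $s$.

\begin{theorem}\label{main}
No obstructed sequence is realizable. Conversely, for every $r$ there is $\varepsilon>0$, and for all $S$, $r$, $w$ there is $N$, with the following property. Let $p=(p_3,\dots,p_r)$ be plausible and not obstructed on $S$, with
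\[p_3+p_4+p_5\ge N.\]
Then $p$ is realized on $S$, with face-width at least $w$, by a 2-connected cubic graph without loops or multiple edges. If $p_3\le\varepsilon(p_4+p_5)$, then the map can be chosen polyhedral.
\end{theorem}

A polyhedral map has a 3-connected graph, and on the sphere a cubic one is the boundary of a simple convex polyhedron.

A neutral sequence that is not a multiple of $(0,0,0,1)$ contains a face of size less than six. For large $n$, whether $p+nq$ is obstructed depends only on the parity of $n$. Since $s$-obstructed sequences have $m_s\le4$, we obtain the following.

\begin{corollary}\label{rays}
Let $p$ be plausible for $S$, and let $q$ be neutral and not a multiple of $(0,0,0,1)$. For all large $n$, the sequence $p+nq$ is realizable if and only if it is not obstructed. In particular, it is realizable for all large $n$ if $\chi(S)\le0$, or if none of $3,4,5$ divides all the face sizes in $q$. The maps can be given any face-width, and can be chosen polyhedral if $q_3=0$.
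\end{corollary}

Even in Theorem~\ref{old}, this replaces ``infinitely many $n$'' by ``all large $n$''. Apart from the case of hexagons, the question of \cite{DGMS} has a positive answer, with no exceptional pair, whenever $\chi(S)\le0$. On the other two surfaces the answer is negative. On the sphere, let $q$ be a quadrangle and an octagon, and let $p$ be a $(4j+2)$-gon and $2j+4$ quadrangles. On the projective plane, let $q$ be nine pentagons and a $15$-gon, and let $p$ be a $k$-gon and $k$ pentagons, with $k$ even and $5\nmid k$. In both families every $p+nq$ is obstructed.

The obstructions on the sphere with $m_s\le2$ are essentially known. They go back to Motzkin \cite{Mot}, Gr\"unbaum \cite{Gr}, Malkevitch \cite{Mal} and Fisk \cite{Fi}; see also \cite{Je83,Iz} and the recent treatment by Pakovich \cite{Pa}. In particular, the first family above is excluded by a theorem of Gr\"unbaum. We have not found the remaining obstructions in the literature. We derive all of them by lifting Fisk's Platonic monodromy \cite{Fi,Iz} to the unit quaternions. Such lifts are used for spherical cone metrics by Mondello and Panov \cite{MP}, and for branched covers in \cite{BF}.

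The main work is to show that nothing else goes wrong. When quadrangles or pentagons abound, we glue patches along annuli that play the role of the folds in Eliashberg's theorem \cite{El}. This makes the addition of faces to a patch reversible, and reduces the filling of a hole to a word problem in a finite group. When nearly all small faces are triangles, we use subdivisions in the spirit of the triarcs of \cite{Gr,DGMS} and the expansions of \cite{Man}.

\section{Definitions}

We work with the dual triangulations, so face sizes become vertex degrees. A triangulation may have loops and multiple edges unless it is called \emph{simplicial}. The dual of a simplicial triangulation is polyhedral. The \emph{width} of a triangulation is the length of its shortest non-contractible cycle (infinite on the sphere), and it equals the face-width of the dual. See \cite{MT} for background.

A triangulation is \emph{proper} if it has no loops, minimum degree at least $3$, and width at least $3$. Its dual then has no bridge, so it is loopless and 2-connected. The dual has no 2-cycle either: such a cycle would be contractible, and would give a bridge or a face of size $2$. We assume $w\ge3$ throughout.

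A \emph{list} is a finite multiset of integers that are at least $3$. The definition of ``obstructed'' makes sense for lists, whether or not they are plausible. A \emph{$k$-vertex} is a vertex of degree $k$.

To \emph{star} a triangle is to insert a 3-vertex joined to its corners. To put a \emph{bubble} on an edge $uv$ is to cut along it and fill the resulting 2-gon with the triangles $uvo$, $uoo'$, $voo'$, $uvo'$, where $o,o'$ are new 3-vertices. This raises the degrees of $u$ and $v$ by $3$.

Fix $s\in\{4,5\}$ and $l\ge7$ for the rest of this section. In a surface with boundary, the \emph{angle} at a boundary vertex is the number of triangles containing it. A \emph{piece} is a simplicial triangulation of a compact surface in which
\begin{itemize}
\item every boundary vertex has angle at most $4$;
\item apart from some designated \emph{special} vertices, every interior vertex has degree $s$ or $l$, and an even number of them have degree $l$.
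\end{itemize}
The \emph{word} of a boundary component is its cyclic sequence of angles.

The \emph{band} of length $n$ is the annulus with triangles $a_ia_{i+1}b_i$ and $a_{i+1}b_ib_{i+1}$, for $i\in\mathbb Z_n$. All its angles are $3$.

\begin{lemma}\label{band}
Let $n\ge4$ and let $j_i\ge0$ be integers, $i\in\mathbb Z_n$. There is a simplicial annulus with boundary cycles $(a_i)$ and $(b_i)$ in which $a_i$ and $b_{i+s-3}$ have angle $3+j_i$ and all interior vertices have degree $s$.
\end{lemma}

\begin{proof}
Start with the band. If $s=4$, subdivide each edge $a_{i+1}b_i$ by $j_i$ vertices and join them to $a_i$ and $b_{i+1}$.

If $s=5$, we use the dual of the Endo--Kroto move \cite{EK}. Suppose that a path $v_0v_1v_2v_3$ has triangles $v_0v_1a$, $v_1av_2$ on one side and $v_1v_2b$, $v_2bv_3$ on the other. Replace $v_1$ by a new vertex $v_1'$ in the first two, replace $v_2$ by a new vertex $v_2'$ in the last two, and add the triangles
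\[v_0v_1'v_1,\quad v_1'v_1v_2',\quad v_1'v_2'v_2,\quad v_2'v_2v_3.\]
The new vertices have degree $5$. The vertices $v_0$ and $v_3$ gain one triangle each, and all other angles and degrees are unchanged. The move can be repeated on the path $v_0v_1'v_2v_3$.

Perform it $j_i$ times, starting from the path $a_ia_{i+1}b_{i+1}b_{i+2}$, for each $i$ in turn. The paths with indices $i\pm1$ remain eligible: only the vertex playing the role of $a$ or $b$ for them is replaced.
\end{proof}

Two pieces with boundary components of the same word, of length at least $4$, can therefore be glued. Join them by the annulus of Lemma~\ref{band}, with the two vertices corresponding to an angle $\alpha$ placed at $a_i$ and $b_{i+s-3}$, and with $j_i=l-3-\alpha\ge0$. All the vertices of both components get degree $l$, so the result is a piece. We call the annulus a \emph{seam}.

\section{The obstructions}

Let $s\in\{3,4,5\}$, and let $P$ be the regular triangulation of the unit sphere with all degrees equal to $s$. Let $G$ be its group of rotations and $\tilde G$ the preimage of $G$ in the unit quaternions. For a vertex $\xi$ of $P$, viewed as a pure quaternion, put
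\[c_\xi=\cos(\pi/s)+\xi\sin(\pi/s),\qquad u(k,\xi)=-c_\xi^{\,k}.\]
Then $u(k,\xi)$ lifts the rotation through $2\pi k/s$ about $\xi$. If $s\mid k$, it equals $1$ or $-1$ according as $k/s$ is odd or even. For a symmetry $g$ of $P$, let $g^+$ be the rotation $\det(g)g$.

Let $T$ be a triangulation of $S$. Let $v_1,\dots,v_n$ be vertices of degrees $k_1,\dots,k_n$, including all those whose degree is not divisible by $s$. Developing $T$ onto $P$, triangle by triangle, gives the \emph{monodromy} $\rho$. This is a homomorphism from $\pi_1(S\setminus\{v_1,\dots,v_n\})$ to the symmetry group of $P$, and it reverses orientation exactly on the one-sided loops.

Choose standard generators, with the relation $\gamma_1\cdots\gamma_n=\prod[\alpha_j,\beta_j]$ if $S$ is orientable and $\gamma_1\cdots\gamma_n=\prod\delta_j^2$ otherwise. Then $\rho(\gamma_i)$ is the rotation through $2\pi k_i/s$ about the vertex $\xi_i$ to which $v_i$ develops. Let $A_j,B_j,D_j$ be unit quaternions lifting $\rho(\alpha_j)^+,\rho(\beta_j)^+,\rho(\delta_j)^+$.

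\begin{lemma}\label{lift}
Let $e$ be the number of vertices other than $v_1,\dots,v_n$ whose degree is divisible by $2s$. Then
\begin{equation}\label{rel}
(-1)^e\,u(k_1,\xi_1)\cdots u(k_n,\xi_n)=
\begin{cases}\prod[A_j,B_j]&\text{if $S$ is orientable,}\\
\prod D_j^2&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Each of the other vertices would contribute the central factor $u(k,\xi)=\pm1$, so we may assume that all vertices are among the $v_i$. Make every triangle isometric to a face of $P$. Away from the vertices, developing identifies $TS\oplus\mathbb R$ with a flat bundle whose holonomy is $\rho$.

Let $L$ be the orientation line bundle of $S$. The bundle $W=(TS\oplus\mathbb R)\otimes L\cong TS\oplus L$ is flat away from the vertices, with holonomy $\rho^+$. On the closed surface we have $w_1(W)=0$, and $w_2(W)=w_2(S)+w_1(S)^2=0$ by Wu's formula. So $W$ has a spin structure, whose holonomy is a homomorphism $\tilde\rho$ to the unit quaternions lifting $\rho^+$.

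Follow the polar frame once around $v_i$. It makes one full turn relative to a frame that extends over $v_i$, which contributes $-1$. Relative to a flat frame it turns through $2\pi k_i/s$ about $\xi_i$, which contributes $c_{\xi_i}^{k_i}$. Hence $\tilde\rho(\gamma_i)=u(k_i,\xi_i)$. Now apply $\tilde\rho$ to the relation, and note that commutators and squares do not depend on the choice of lifts.
\end{proof}

\begin{lemma}\label{classes}
No obstructed sequence is realizable. Moreover, let $s\in\{4,5\}$, and let $k_1,\dots,k_n$ be a list that has an even number of odd entries and is not $s$-obstructed on $S$. Then \eqref{rel} with $e=0$ has a solution in vertices $\xi_i$ of $P$ and elements $A_j,B_j,D_j$ of $\tilde G$.
\end{lemma}

\begin{proof}
The degrees of a triangulation have an even number of odd entries, and they give a solution of \eqref{rel} with $e=0$. For $s=4,5$ the map $-I$ is a symmetry of $P$, so this solution lies in $\tilde G$. For these $s$ it thus suffices to show that a solution in $\tilde G$ exists exactly when the list is not $s$-obstructed. Each factor on the left of \eqref{rel} ranges over a conjugacy class of $\tilde G$.

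If $s$ is odd, then $-c_\xi$ has order $s$ and $u(k,\xi)=(-1)^{k+1}(-c_\xi)^k$. The number of even entries has the parity of $f$. So the left side is $(-1)^f$ times a product of $m_s$ elements of order $s$.

\emph{The case $s=3$.} A product of at most two elements of order $3$ is not $-1$, so (S3) is impossible. On the projective plane, $m_3=0$ gives $(-1)^f=D_1^2$. Since $-I$ is not a symmetry of the tetrahedron, $D_1\ne\pm1$. So $f$ is odd, and (P3) is impossible.

\emph{The case $s=4$.} Let $C$ be the class of $(1+\mathbf i)/\sqrt2$ and $Q=\{\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. For $k\equiv4,0,\pm2,\pm3,\pm1\pmod 8$, the factor ranges over $\{1\},\{-1\},Q,C,-C$ respectively. We have
\[CC\supseteq Q\cup\{1\},\qquad -1\notin CC,\qquad QQ=Q\cup\{1,-1\}.\]
If $m_4=1$, the left side lies in $Q$. If $m_4\le2$ and no entry is $2$ modulo $4$, it can take exactly one of the values $\pm1$, namely $-1$ raised to the number of entries that are $0$ or $\pm1$ modulo $8$. Otherwise it can take both values. This gives (S4). The elements of $Q\cup\{1,-1\}$ are both squares and commutators in $\tilde G$, so there is a solution on every other surface.

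\emph{The case $s=5$.} A class of $\tilde G$ is determined by the angle $\theta$, in degrees, for which $\cos\theta$ is its real part. Every class is closed under inversion, and negation replaces $\theta$ by $180-\theta$. The elements of order $5$ in our product range over the class $X$ of angle $144$ when $k\equiv\pm1$, and over the class $Y$ of angle $72$ when $k\equiv\pm2\pmod5$.

Elements with angles $\theta,\theta'$ and axes $\xi,\xi'$ have a product with real part $\cos\theta\cos\theta'-\langle\xi,\xi'\rangle\sin\theta\sin\theta'$. For vertices of the icosahedron, $\langle\xi,\xi'\rangle\in\{\pm1,\pm1/\sqrt5\}$. Hence
\begin{gather*}
XX=\{0,36,60,72\},\qquad YY=\{0,60,108,144\},\\
XY=\{72,90,120,144\}.
\end{gather*}
Comparing these sets and their negatives with each other and with $X$ and $Y$ shows which of $\pm1$ lie in $X^{n_1}Y^{n_2}$:
\[
\begin{array}{c|c}
\{n_1,n_2\}&\text{elements of }\{1,-1\}\text{ attained}\\\hline
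\{1,0\},\ \{1,1\}&\text{neither}\\
\{0,0\},\ \{2,0\},\ \{2,1\},\ \{4,0\}&1\\
\{3,0\}&-1\\
\{2,2\},\ \{3,1\}&\text{both}
\end{array}
\]
Since $XX\supseteq Y$, $YY\supseteq X$ and $XY\supseteq X\cup Y$, any product of five or more classes contains a product from the last row. This gives (S5).

The squares in $\tilde G$ form the classes $\{0,72,120,144,180\}$. They include $\pm1$ and meet each of $X$, $Y$, $XY$, but they meet none of $-X$, $-Y$, $-XY$. This gives (P5).

Finally, the left side can always be chosen in $\pm(\{1\}\cup X\cup Y)$. Every such element is a product of two squares, because $-1$ is a square. It is also a commutator: $-1$ is one in a quaternion subgroup, and the others lie in $XX^{-1}\cup YY^{-1}$. So there is a solution whenever $\chi(S)\le0$.
\end{proof}

\section{Adding quadrangles or pentagons}

Throughout this section $s\in\{4,5\}$ and $l\ge7$.

\begin{proposition}\label{core}
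Let $K$ be a list that has an even number of odd entries and is not $s$-obstructed on $S$. For every sufficiently large even $n$, there is a simplicial triangulation of $S$ of width at least $w$ whose degrees are the entries of $K$, $n$ copies of $l$, and some copies of $s$.

It contains a seam with word $3^\kappa$, where $\kappa$ is an odd multiple of $3$ depending only on $s$. Replacing this seam by another triangulated annulus keeps the width at least $w$.
\end{proposition}

The plan is as follows. We first show that the way in which a hole can be filled is governed by the group $\tilde G$. We then build a thin piece in $S$ that contains the vertices prescribed by $K$ and whose holes can all be filled. Lastly we adjust the number of $l$-vertices.

\subsection*{Words}

Write $t,x,y$ for the angles $2,3,4$. A word in these letters is \emph{good} if no two $t$'s are consecutive. All words below have length at least $16$. Write $\omega\sim\omega'$ if some annular piece without special vertices has boundary words $\omega$ and $\omega'$. This relation is symmetric, and seams show that it is transitive.

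A good word $\omega$ has a \emph{collar}. Take a cycle whose vertices are labelled by $\omega$. Put a triangle on each edge, and between these put $\alpha-2$ more triangles at each vertex labelled $\alpha$. This gives an annular piece without interior vertices. Its other boundary word $\omega^*$ is good and has length $\sum(\alpha-2)$.

Suppose that some operation on the $\omega$ side of the collar yields a piece with words $\omega'$ and $\omega^*$. Then $\omega'\sim\omega^*\sim\omega$. We use three operations, each of which keeps the collar simplicial.
\begin{itemize}
\item Cover a vertex of angle $s-1$ by one triangle. This replaces the angles $(\alpha,s-1,\beta)$ by $(\alpha+1,\beta+1)$.
\item For $s=5$, join a new vertex to four consecutive vertices. This replaces $(\alpha,3,3,\beta)$ by $(\alpha+1,3,\beta+1)$.
\item For $s=4$, identify the two boundary edges at the middle vertex of $(2,4,2)$. This replaces these three angles by $(4)$.
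\end{itemize}
Thus the following replacements in a good word give an equivalent word:
\begin{align*}
s=5:&\qquad xyx=y^2,\qquad x^4=yxy,\qquad tx^3=x^2y;\\
s=4:&\qquad x^3=y^2,\qquad yxyxy=x^2yx^2,\qquad tx^2=xy.
\end{align*}
For the middle relation with $s=4$, start from $x^2tytx^2$. Using $x^2t=yx$ and $tx^2=xy$ gives the left side, and using $tyt=y$ gives the right side.

Let $\Pi$ be the semigroup and $\Gamma$ the group generated by $x,y$ subject to the first two relations. Put $z=x^h$, where $h=5$ for $s=5$ and $h=3$ for $s=4$. In $\Pi$ we have
\[
z=x^5=(xy)^2=y^3\quad(s=5),\qquad\qquad z=x^3=y^2,\ \ (xy)^4=z^3\quad(s=4).
\]
So $z$ is central and is a power of each generator. Inverting $z$ therefore turns $\Pi$ into $\Gamma$. Consequently, \emph{words in $x,y$ that are equal in $\Gamma$ become equal in $\Pi$ after multiplication by a high power of $z$.}

In a group, the displayed relations are equivalent to the defining ones. For $s=4$, putting $g=x^{-1}y$ turns them into $x^3=g^4=(xg)^2$. We use the classical fact that $\langle a,b\mid a^3=b^s=(ab)^2\rangle$ has order $48$ for $s=4$ and $120$ for $s=5$, and that $a^3$ has order $2$ in it \cite[\S6.5]{CM}. Hence $|\Gamma|=2|G|$, and $z$ has order $2$. The third relation defines $t$ as an element of $\Gamma$, so every word has a \emph{value} in $\Gamma$.

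The monodromy along a boundary with word $\omega$ is a product $M(\omega)\in G$, with one factor for each letter. The factor for an angle $\alpha$ is composed of the half-turn reversing a fixed edge of $P$ and the rotation through $2\pi\alpha/s$ about one of its ends. So $M(x)$ and $M(y)$ generate $G$. Our operations create only $s$-vertices, so $M$ respects the relations and maps $\Gamma$ onto $G$. As $G$ has trivial centre, the kernel is $\{1,z\}$.

\begin{lemma}\label{words}
There is an odd multiple $N_0$ of $3$, depending only on $s$, with the following property. For each $m$, let $\omega$ be a sufficiently long good word with $M(\omega)=1$ and at most $m$ letters other than $x$. Then $\omega\sim z^j$ for every $j\ge N_0$ such that $z^j$ and $\omega$ have the same value.
\end{lemma}

\begin{proof}
Since $z^2=1$ in $\Gamma$, we have $z^j=z^{j+2}$ in $\Pi$ for all large $j$. Choose $N_0$ so that this holds for $j\ge N_0-16$; the spare copies of $z$ keep all words long.

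The word $\omega$ contains a long run of $x$'s. Move a copy of $z$ from this run leftwards to the nearest $t$, and remove that $t$ by the third relation. Repeat until no $t$ is left. Collecting copies of $z$ now gives $\omega_0z^j$, where $j$ is large and $\omega_0$ belongs to a finite set depending on $m$. The value of $\omega_0$ is $1$ or $z$, so $\omega_0z^j$ equals $z^j$ or $z^{j+1}$ in $\Pi$.
\end{proof}

A \emph{hole} is a boundary component that we wish to cap by a disc. For a hole as in Lemma~\ref{words}, we need to know which of the two values can be capped by a piece. The value does not depend on $l$, so we may test this with $l=2s$.

\begin{lemma}\label{crude}
Let $l=2s$. A hole as in Lemma~\ref{words} can be capped so that all new interior vertices have degree divisible by $s$. The number of them with degree divisible by $2s$ is odd if the value of the hole is $1$, and even if it is $z$.
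\end{lemma}

\begin{proof}
By attaching an annular piece we change the word to $z^j$ with $j$ large. This creates an even number of $2s$-vertices. If $s=5$, join the $5j$ boundary vertices to a new vertex. They get degree $5$, and the new vertex has degree $5j$. If $s=4$, pass on to the equivalent word $(xy)^{4j}$ and identify the two boundary edges at each $y$. The $y$'s get degree $4$, and the $x$'s merge into one vertex of degree $12j$. In both cases the last degree is divisible by $2s$ exactly when $j$ is even.
\end{proof}

A \emph{strip} is a triangulated disc without interior vertices whose triangles form a path. We use long strips with letters $x,y$ along one side, and hence with letters $x$ and isolated $t$'s along the other, as in a collar. Near its ends a strip is straight, with all angles $3$. Each of its two end edges has angles $1$ and $2$, in whichever order we need.

\begin{lemma}\label{fill}
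For every $l\ge7$, a hole as in Lemma~\ref{words} with value $z$ can be capped by a piece without special vertices.
\end{lemma}

\begin{proof}
For $s=4$ take the octahedron minus two adjacent faces. For $s=5$ take the ten faces of the icosahedron that meet a given face. In both cases we have a disc whose boundary angles alternate between $2$ and $3$. Join two copies of it by a long straight strip, attached so that the angles at each junction are $3+1$ and $2+2$.

The result is a disc whose interior vertices have degree $s$ and whose word satisfies Lemma~\ref{words}. Cap it by Lemma~\ref{crude} and apply Lemma~\ref{lift} to the resulting sphere, with $n=0$. This shows that its word has value $z$. So this word is equivalent to that of the given hole, and we can glue the disc in by means of an annular piece and two seams.
\end{proof}

\subsection*{The construction}

\begin{proof}[Proof of Proposition~\ref{core}]
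Take a cubic map on $S$ of face-width at least $w$. For each entry $k_i$ of $K$, put a vertex $v_i$ inside a face and join it to $\lfloor k_i/2\rfloor$ new points on an edge of that face. Call the resulting map $H$.

We thicken $H$ to a piece $F$. Replace each $v_i$ by a wheel of $k_i$ triangles with special centre $v_i$, each other vertex by a triangle, and each edge by a strip. At a triangle, attach the three strips so that each corner gets angle $1+1+2$. At a wheel, attach the strips along disjoint edges of the rim. The rim then has angles $3$ and $4$, and a single angle $2$ if $k_i$ is odd. The holes of $F$ correspond to the faces of $H$, and their words are good.

Take a solution of \eqref{rel} from Lemma~\ref{classes}. Send $\gamma_i,\alpha_j,\beta_j$ to the rotations represented by $u(k_i,\xi_i),A_j,B_j$, and send $\delta_j$ to minus the rotation represented by $D_j$. This defines a homomorphism $\rho$ from $\pi_1(S\setminus\{v_i\})$ to the symmetry group of $P$.

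We choose the strips so that $F$ has monodromy $\rho$. View $\rho$ as a flat bundle with fibre $P$. Since $\rho$ reverses orientation exactly on one-sided loops, orientations of the fibres correspond to local orientations of $S$. Develop each triangle and each wheel into the fibre, preserving orientation and taking $v_i$ to $\xi_i$. For the wheels this is possible by the choice of $\rho(\gamma_i)$. Along a strip, the developments coming from its two ends differ by an element of $G$. Insert a word $\omega$ in $x,y$ at a fixed straight place on one side of the strip. This changes the element by a fixed conjugate of $M(\omega)$, and $M(\omega)$ can be any element of $G$. So we can make the developments agree on every strip.

Every hole now has trivial monodromy. Lengthening a straight part of a strip by $2h$ triangles inserts $z$ on both sides and does not affect the monodromy. We may therefore assume that all holes satisfy Lemma~\ref{words}.

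Cap them provisionally by Lemma~\ref{crude}. The resulting triangulation of $S$ has monodromy $\rho$, with $v_i$ developing to $\xi_i$. Comparing Lemma~\ref{lift} with our solution of \eqref{rel} shows that $e$ is even. So $F$ has an even number of holes of value $1$. Discard the provisional caps, and join these holes in pairs by paths in the dual of $H$. Lengthen a strip by $2h$ triangles each time a path crosses it. Now all holes have value $z$, and we cap them by Lemma~\ref{fill}, with the given $l$. We obtain a simplicial triangulation of $S$ with the required kinds of vertices and an even number of non-special $l$-vertices.

Draw $H$ inside $F$ so that it meets the edges of the triangulation only at the $v_i$ and at midpoints of edges. A cycle of length $j$ then meets $H$ in at most $j$ points. Hence the width is at least $w$, however the holes are triangulated.

It remains to adjust the number of $l$-vertices. Let $\kappa=hN_0$. We may arrange that one cap contains a seam with word $x^\kappa=z^{N_0}$, and also a seam with the equivalent word
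\[\omega=y^3x^{\kappa-5}\quad(s=5),\qquad\qquad \omega=(xy)^4x^{\kappa-9}\quad(s=4).\]
At the first seam we can insert a band and one more seam, adding $2\kappa$ vertices of degree $l$. At the second we can insert two collars of $\omega$ and two more seams, adding $2(|\omega|+|\omega^*|)$. Here $|\omega|+|\omega^*|$ equals $2\kappa-1$ for $s=5$ and $2\kappa+2$ for $s=4$, and is coprime to $\kappa$. Repeating these two insertions gives every large even $n$.
\end{proof}

\section{Adding triangles}

\begin{proposition}\label{tri}
Let $l\ge7$, and let $K$ be a list whose sum is divisible by $6$ and which is not $3$-obstructed on $S$. There is a proper triangulation of $S$ of width at least $w$ that contains a bubble and whose degrees are the entries of $K$, an even number of copies of $l$, and some copies of $3$.
\end{proposition}

We first describe two operations.

\emph{Pushing.} Let $3\nmid l$. Suppose that $v$ and a 3-vertex $o$ are the apexes of the two triangles on some edge. Subdivide this edge by a vertex $o'$ joined to $v$ and $o$. This raises the degree of $v$ by one and leaves adjacent 4-vertices $o,o'$. If $l\equiv1\pmod3$, bring them to degree $l$ by bubbles on $oo'$. If $l\equiv2\pmod3$, put one bubble on $oo'$ and star the two triangles containing both its new vertices. This gives two adjacent 8-vertices and two adjacent 5-vertices, and further bubbles bring all four to degree $l$. In either case we create an even number of $l$-vertices and leave a bubble. We call this \emph{pushing $v$ from $o$}.

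\emph{Refining.} Given a triangulation of minimum degree at least $3$, divide every triangle into $25$ in the standard way. The new vertices have degree $6$. By their barycentric coordinates, up to order, they are of types $410$, $320$, $311$ and $221$. The table lists five families of small triangles, and how many triangles of each family contain a vertex of each type.
\[
\begin{array}{c|l|cccc}
&&410&320&311&221\\\hline
\mathcal A&\{410,401,311\}\text{ at each corner}&2&0&1&0\\
\mathcal B&\{410,320,311\}\text{, one at each corner}&1&1&1&0\\
\mathcal C&\{320,230,221\}\text{ at each side}&0&2&0&1\\
\mathcal D&\{311,221,212\}\text{ at each corner}&0&0&1&2\\
\mathcal E&\{221,212,122\}&0&0&0&1
\end{array}
\]
For $\mathcal B$ there are two choices at each corner, and we choose in a consistent rotational sense around each old vertex. Now proceed according to $l$ modulo $3$.
\begin{itemize}
\item If $l\equiv0$, star $\mathcal A,\mathcal B,\mathcal C,\mathcal D$. The former 6-vertices get degree $9$.
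\item If $l\equiv1$, star $\mathcal B,\mathcal E$. They get degree $7$.
\item If $l\equiv2$, star $\mathcal A,\mathcal C,\mathcal E$. Going around each old triangle, push its three vertices of type $311$ from the centres of its three $\mathcal C$-triangles, across edges $\{320,221\}$. The former 6-vertices get degree $8$.
\end{itemize}
These vertices have a perfect matching: use the edges $\{410,320\}$, and three disjoint edges $\{311,221\}$ in each old triangle. Bubbles on the matching bring them to degree $l$.

The refined triangulation has no loops and keeps all the old degrees. Its new vertices are 3-vertices and an even number of $l$-vertices. If $3\mid l$, then by \eqref{euler} the number of new 3-vertices is even too.

Make all triangles equilateral with unit sides. The refined triangulation collapses onto the $25$-fold subdivision by a homotopy equivalence that does not increase lengths. So refining multiplies the length of a shortest non-contractible closed curve by at least $5$.

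\begin{proof}[Proof of Proposition~\ref{tri}]
It is enough to obtain the right degrees, since repeated refinement then makes the triangulation proper and of width at least $w$. The last refinement leaves a bubble, except when $l=9$ or $l=7$. For $l=9$, omit the starring in it and use bubbles on the matching instead. For $l=7$, choose the senses at the corners of one old triangle coherently. In that triangle, leave $\mathcal E$ unstarred and push the three vertices of type $221$ from the centres of the three $\mathcal B$-triangles.

\paragraph{Case 1: $3\nmid l$.}
Add six $3$'s to $K$. The resulting list is not $4$-obstructed, so Proposition~\ref{core} applies with $s=4$. We must raise the non-special 4-vertices to degree $l$, creating an even number of $l$-vertices.

Let $l\equiv2\pmod3$. After a refinement, any old vertex can be pushed from the centre of an $\mathcal A$-triangle. By refining and pushing repeatedly we raise each of these 4-vertices to degree $l$. If their number is odd, we raise one of the six extra 3-vertices as well.

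Let $l\equiv1\pmod3$. Refine once and consider one of these 4-vertices, $v$. Let $a$ be a neighbour of $v$, and let $o$ be the centre of the $\mathcal B$-triangle at $a$. The path $vao$ has three triangles on one side of $a$.

Let $Z$ be the bipyramid over a triangle $bb'c$, with a bubble on $bb'$. In $Z$, the vertices $b,b'$ have degree $7$, the vertex $c$ has degree $4$, and the others have degree $3$. For a vertex $d$ of the bubble, the path $dbc$ has three triangles on one side of $b$ and four on the other. Cut along both paths and glue the two slits together. Identify $v$ with $d$ and $o$ with $c$, and place the three triangles at $a$ against the four at $b$.

One copy of $a$ keeps its degree. The other copy $a'$ has degree $7$, as do $v$, $o$ and $b'$. Bubbles on $vb'$ and $oa'$ bring these four vertices to degree $l$. We do this for every such $v$.

\paragraph{Case 2: $3\mid l$.}
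Bubbles and refinements change neither the old degrees modulo $3$ nor the parity of the number of vertices, so we use them freely.

A vertex $v$ of degree $k$ can be \emph{split} as follows, for any $j$ with $3\le j\le k-3$. Refine, and let $a_0,\dots,a_{k-1}$ be the neighbours of $v$ in order. Beyond each edge $a_ia_{i+1}$ lies a 3-vertex $o_i$, the centre of an $\mathcal A$-triangle. Delete $v$, $o_0$, $o_j$ and the edges $a_0a_1$, $a_ja_{j+1}$. In the resulting polygon draw the chords $a_1a_j$ and $a_{j+1}a_0$. Put a new vertex in each of the three parts, joined to all its corners. The new vertices have degrees $j$, $6$ and $k-j$, and no other degree changes.

If $j=6$, the two 6-vertices are the apexes over $a_1a_6$. Flip this edge and star the two new triangles. This restores the degrees of $a_1,a_6$ and makes the apexes adjacent 9-vertices, which bubbles bring to degree $l$. Thus we can \emph{lower} any degree $k\ge9$ by $6$, creating only 3-vertices and an even number of $l$-vertices.

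We next find a triangulation of $S$ whose number of vertices $V$ has the parity of $|K|$, and whose degrees have the same non-zero residues modulo $3$ as $K$, with multiplicities. By splitting we can replace one residue by any residues with the same sum, keeping the parity of $V$. So it is enough to give suitable starting triangulations.

Triangulations with all degrees divisible by $3$ suffice for any residues. They exist in the following cases.
\begin{itemize}
\item On the sphere with $V$ even: the tetrahedron.
\item On the projective plane with $V$ odd: the dual of the plane $K_4$ with one edge twisted, which has degrees $3,3,6$.
\item On the torus and the Klein bottle with either parity: the 6-regular triangulations with one and with two vertices.
\item On every other surface with either parity: take connected sums of the above, cutting each summand along an edge that is not a loop. Degrees add at the ends of the cut, and two vertices are lost in each sum.
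\end{itemize}
Two cases remain. On the sphere with $|K|$ odd we have $m_3\ge3$. Two entries then have the same non-zero residue, and the other entries sum to that residue too. Start from the two-triangle sphere with degrees $2,2,2$ or $1,1,4$. On the projective plane with $|K|$ even we have $m_3\ge2$. Start from the two-triangle projective plane with degrees $2,4$.

Add bubbles until there are enough vertices. Assign the entries of $K$ as \emph{targets} to distinct vertices whose degrees have the right residues modulo $3$. Give all other vertices the target $3$. The sum of the degrees is divisible by $6$. So is the sum of the targets, because $V-|K|$ is even. Hence an even number of vertices differ from their targets modulo $6$. Join them in pairs by paths, and put a bubble on each edge of each path. Using pairs of bubbles, make every degree at least its target. Finally, lower every degree to its target in steps of $6$.
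\end{proof}

\section{Proof of Theorem~\ref{main}}

Lemma~\ref{classes} proves the first assertion. Now let $p$ be plausible and not obstructed. A \emph{reduction} of $p$ is a list obtained by deleting, for each size, a multiple of six faces, and leaving at least five faces of that size if any are deleted. A reduction is not obstructed: for each $s$, either it has $m_s\ge5$ or all the relevant counts and parities are those of $p$. By \eqref{euler} its sum is divisible by $6$.

Choose $l\ge7$ with $p_l$ as large as possible. By \eqref{euler},
\[p_l\ge(p_3+p_4+p_5-12)/r^2.\]
In each case below we match the numbers of vertices of all degrees except one degree less than $6$. The last number is then correct by \eqref{euler}. The constant $N_1$ will depend on $S,r,w$.

\paragraph{Case 1: $p_4+p_5\ge N_1$.}
Choose $s\in\{4,5\}$ with $p_s\ge N_1/2$. Next to the seam $3^\kappa$ of Proposition~\ref{core} we can insert a band, followed by another annulus with boundaries of length $\kappa$. For any $s'\in\{3,4,5\}$ and $l'\ge6$, we can choose this annulus so that we add exactly $2\kappa$ vertices of degree $l'$ and some vertices of degree $s'$. We call this neutral collection an \emph{$(s',l')$-block}.

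For $s'=4,5$ the annulus comes from Lemma~\ref{band}, and it is simplicial. For $s'=3$, write $l'-6=3a+b$ with $b\in\{0,1,2\}$. Number the $2\kappa$ triangles of a band in cyclic order, and star those whose number has remainder less than $b$ modulo $3$. Every vertex lies in three consecutive triangles, so it gains $b$. Then put $a$ bubbles on each edge $a_ib_i$.

Set aside five faces of each size, or all of them if there are fewer, and a reserve of $R$ further $l$-gons. From the remaining faces remove $(s',l')$-blocks with $s'\ne s$ and $l'\ge7$, six equal blocks at a time, for as long as possible.

Suppose that for some $s'\ne s$ more than a certain number of $s'$-gons is left, this number depending only on $r$. Then only boundedly many faces of size at least $7$ are left outside the reserve. By \eqref{euler}, this gives $p_s\le rR+O_r(1)$, which is false when $N_1$ is large compared with $R$. So boundedly many $s'$-gons are left.

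Next remove $(s,l')$-blocks with $l'\ne l$, again six at a time and for as long as possible, without counting the $s$-gons. The faces of sizes other than $s$ and $l$ that are left or were set aside are now bounded in number in terms of $r$ alone. Together with between five and ten faces of each of the sizes $s$ and $l$, they form a reduction $K$ of $p$. There are only finitely many possibilities for $K$, independently of $R$.

The number $n$ of $l$-gons that are neither in $K$ nor in a removed block is even and at least $R-10$. Choose $R$ so large that Proposition~\ref{core} applies to all possible $K$, $s$, $l$ and $n$, and then choose $N_1$. Inserting the removed blocks into the triangulation given by that proposition yields a proper triangulation realizing $p$.

It is simplicial unless blocks with $s'=3$ were used. To avoid them, carry out the construction of Proposition~\ref{core} on the sphere for the list $(3,3)$, but fill two of the holes only as far as the word $3^\kappa$. This gives an annular piece with two special 3-vertices. Inserting it at our seam adds two 3-vertices, some $s$-vertices, and an even number of $l$-vertices, at most $C=C(r)$.

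Use these pieces, three at a time, for all but at most ten of the triangles, and enlarge the reserve to $R+Cp_3$. The argument above still applies if $p_3\le\varepsilon(p_4+p_5)$, where $\varepsilon\le1$ is small in terms of $r$, and $N_1$ is large. The triangulation is then simplicial.

\paragraph{Case 2: $p_4+p_5<N_1$.}
If $N\ge2N_1$, this case does not occur when $p_3\le\varepsilon(p_4+p_5)$. Take a reduction $K$ with at most ten faces of each size other than $4$ and $5$. Again there are finitely many possibilities. Proposition~\ref{tri} gives a triangulation with a bubble and with an even number $n_0$ of $l$-vertices outside $K$. If $3\nmid l$, then \eqref{euler} shows that $3\mid n_0$. For large $N$ we have $p_l\ge n_0+10$. So the number of vertices still missing of each degree $l'\ge6$ is a non-negative multiple of $6$, or at least of $2$ if $3\mid l'$.

Between the 2-gon bounding the bubble and its interior we may insert any number of bands of length $2$. Each adds a \emph{ring} of two adjacent 6-vertices. If $3\mid l'$, bubbles raise a ring to degree $l'$. Otherwise take three consecutive rings, with middle ring $\{u,v\}$. Star a triangle formed by $u$ and the first ring, and one formed by $v$ and the third ring. This raises all six degrees by one. If $l'\equiv2\pmod3$, do the same with $u$ and $v$ exchanged. Bubbles on the rings then bring the six degrees to $l'$.

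In this way we add all the missing vertices. The triangulation remains proper, and its width does not decrease. \qed

\section{Outlook}

Theorem~\ref{main} cannot give polyhedral maps without some restriction on triangles. In a cubic polyhedral map other than the tetrahedron no two triangles are adjacent, so $3p_3\le\sum_{k\ge4}\lfloor k/2\rfloor p_k$. This fails for $p+nq$ with $n$ large if, for example, $q$ consists of three triangles and a $15$-gon.

Our refinements do give polyhedral maps in a few more cases. Let $q$ be the smallest neutral sequence of triangles and $l$-gons, where $7\le l\le10$. A proper triangulation can then be refined by subdividing and starring alone, and the result is simplicial. For $l=7,9$ this is the refinement of Section~5. For $l=10$, star $\mathcal A,\mathcal C,\mathcal D,\mathcal E$ and both choices of $\mathcal B$. For $l=8$, divide each triangle into four and star the middle one. So if $p+nq$ is unobstructed for some large $n$, it has polyhedral realizations for infinitely many $n$. Together with Corollary~\ref{rays}, this recovers the existence results of \cite{Man} for cubic maps, now on all surfaces. We have not settled the general case.

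\begin{problem}
Which neutral sequences $q$ with $q_3>0$ have the property that, for every plausible $p$, the sequence $p+nq$ has a polyhedral realization whenever $n$ is large and $p+nq$ is not obstructed?
\end{problem}

Our method needs many small faces, so it says nothing about adding hexagons only. In that case there is at least one obstruction of a different nature: no cubic map on the torus consists of a pentagon, a heptagon and hexagons \cite{JJ}. We also give no explicit bound on $N$.

\begin{thebibliography}{99}
\bibitem{BF} P.~Bailey and M.~D.~Fried, Hurwitz monodromy, spin separation and higher levels of a modular tower, arXiv:math/0104289.
\bibitem{CM} H.~S.~M.~Coxeter and W.~O.~J.~Moser, \emph{Generators and Relations for Discrete Groups}, 4th ed., Springer, 1980.
\bibitem{DGMS} M.~DeVos, A.~Georgakopoulos, B.~Mohar and R.~\v S\'amal, An Eberhard-like theorem for pentagons and heptagons, \emph{Discrete Comput. Geom.} 44 (2010); arXiv:0905.3504.
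\bibitem{Eb} V.~Eberhard, \emph{Zur Morphologie der Polyeder}, Teubner, 1891.
\bibitem{El} Y.~Eliashberg, On singularities of folding type, \emph{Math. USSR Izv.} 4 (1970).
\bibitem{EK} M.~Endo and H.~W.~Kroto, Formation of carbon nanofibers, \emph{J. Phys. Chem.} 96 (1992).
\bibitem{Fi} S.~Fisk, Geometric coloring theory, \emph{Adv. Math.} 24 (1977).
\bibitem{Gr} B.~Gr\"unbaum, \emph{Convex Polytopes}, Interscience, 1967.
\bibitem{Iz} I.~Izmestiev, Color or cover, arXiv:1503.00605.
\bibitem{Je83} S.~Jendrol', On the face-vectors of trivalent convex polyhedra, \emph{Math. Slovaca} 33 (1983), 165--180.
\bibitem{Je86} S.~Jendrol', On face vectors of trivalent maps, \emph{Math. Slovaca} 36 (1986), 367--386.
\bibitem{JJ} S.~Jendrol' and E.~Jucovi\v c, Generalization of a theorem by V.~Eberhard, \emph{Math. Slovaca} 27 (1977), 383--407.
\bibitem{Mal} J.~Malkevitch, Properties of planar graphs with uniform vertex and face structure, \emph{Mem. Amer. Math. Soc.} 99 (1970).
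\bibitem{Man} S.~Manecke, Eberhard-type theorems with two kinds of polygons, arXiv:1901.00768.
\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.
\bibitem{MP} G.~Mondello and D.~Panov, Spherical metrics with conical singularities on a 2-sphere: angle constraints, \emph{Int. Math. Res. Not.} (2016).
\bibitem{Mot} T.~S.~Motzkin, The evenness of the number of edges of a convex polyhedron, \emph{Proc. Nat. Acad. Sci. USA} 52 (1964).
\bibitem{Pa} F.~Pakovich, Complex analysis and existence problems for plane graphs, arXiv:2607.24061.
\end{thebibliography}

\end{document}
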